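# Magnitude distribution of earthquakes: Limit laws for the two fractal contact area

Claude

*Autonomous unpublished manuscript*

## Abstract

In the two fractal overlap model, the energy released in a slip is measured by the contact area $m$ of two fractal surfaces. From simulations, Pradhan, Chakrabarti, Ray and Dey proposed a universal finite size scaling of its distribution, with a power law $m^{-d}$ for Cantor sets and gaskets and a Gaussian for percolating clusters. We determine rigorously which of these statements survive at large size $L$. For critical percolating clusters on the triangular lattice, the scaled overlap converges to a variable $W$ with $\mathbb P(W>x)=\exp[-(K+o(1))x^{48/5}]$. The same constant $K$ governs the whole range of moderate deviations on the lattice. The corresponding result holds for up to 19 independent clusters, and for one cluster it sharpens Kiss's bounds on the largest cluster to an asymptotic equality. On the square lattice we obtain tail bounds that match up to constants and decay faster than any Gaussian. For regular fractals the proposed scaling fails for every generator. For a class that includes the gasket the overlap is asymptotically log-normal, and the only compatible power law exponent is $1$ in every dimension.

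## I. Introduction

Earthquakes release elastic energy that accumulates while the two sides of a fault are stuck together. The frequency of these events falls as a power of their energy, which is the Gutenberg-Richter law [1]. Spring-block models seek its origin in stick-slip dynamics [2]. Chakrabarti and Stinchcombe [3] proposed a geometric origin: fault surfaces are fractal, energy is stored where they touch, and so the magnitudes should follow the statistics of the overlap of two fractals.

Pradhan et al. [4] simulated this overlap for regular fractals, random fractals and percolating clusters. Bhattacharyya [5] then solved the middle-third Cantor set exactly and found a binomial law for the logarithm of the overlap. The reviews [6] give the later history of the model. In fractal geometry, Hawkes, and Kenyon and Peres [7], computed the dimension of a typical intersection of translated Cantor sets. It can be smaller than the mean overlap suggests, as also happens for slices of the gasket [8].

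For a single critical planar percolation cluster, Borgs et al. [9] proved an exponential bound on the tail of the mass. Kiss [10] found the correct stretched exponent, with different constants in his upper and lower bounds. Camia, Conijn and Kiss [11] constructed the scaling limit of the mass. These results do not determine the overlap, because the clusters become singular measures whose product is not defined by their weak limits. Asselah and Schapira [12] bounded the tail of the intersection of independent clusters, in a regime that excludes the plane.

Here we obtain the limit law of the planar overlap and its exact logarithmic tail asymptotics. We also treat the regular and random fractals of [4].

## II. Exact studies of two fractal contact area distribution

### A. Model

Let two fractals of dimension $d_f$ lie in a $d$-dimensional lattice box of side $L$. Let $M$ be the number of their common sites, and put $m=M/L^d$. The scaling proposed in [4] says that

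$$m'=mL^{-\alpha},\qquad \alpha=2(d_f-d), \tag{1}$$

has a distribution independent of $L$. We read this as convergence to a non-degenerate law. The proposed shape is Gaussian for percolating clusters, and

$$P(m)\sim m^{-\beta},\qquad \beta=d, \tag{2}$$

for Cantor sets and gaskets. We state our results here and prove them in Secs. II B–D. Throughout, $c$ and $C$ are positive constants that may change from line to line.

**Regular fractals.** A generator is a set $D\subset\{0,\dots,b-1\}^d$ with $q$ elements, where $2\le q<b^d$. Generation $n$ is $F_n=\{\sum_{j<n}b^jx_j:x_j\in D\}$, so $L=b^n$ and $d_f=\ln q/\ln b$. With periodic boundary conditions, the overlap at shift $t$ is

$$M_n(t)=\#\{(x,y)\in F_n^2:\ x-y\equiv t \pmod{b^n}\}.$$

The shift is uniform on $\{0,\dots,b^n-1\}^d$. Then $\mathbb EM_n=(q^2/b^d)^n$ and $m'=M_n/\mathbb EM_n$.

**Theorem 1.**

(a) *For every generator, $\mathbb E\sqrt{m'}\le CL^{-c}$. Thus $m'\to0$ in probability, and the scaling (1) fails.*

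(b) *Suppose that $D-D$ contains every residue class modulo $b$, and that $F_\kappa-F_\kappa\supset\{-1,0,1\}^d$ for some $\kappa$. Then there are $\gamma<\ln(q^2/b^d)$ and $\sigma>0$ such that $(\ln M_n-\gamma n)/(\sigma\sqrt n)$ converges in law to a standard normal variable.*

Part (b) covers the Cantor set of dimension $\ln4/\ln5$, with $\kappa=1$. It also covers the gasket $D=\{(0,0),(1,0),(0,1)\}$, with $\kappa=2$, since $(1,1)=(2,1)-(1,0)$. The remaining regular example of [4] is the one solved in [5].

**Percolating clusters.** We consider critical site percolation on the square lattice, or on the triangular lattice drawn as $\mathbb Z^2$ with one family of diagonals. Distances are in the maximum norm. Let $\Lambda_r(x)$ be the box of radius $r$ about $x$, let $\Lambda_r=\Lambda_r(0)$, and let $\partial$ denote the outermost layer of a box. Write $\leftrightarrow$ for connection by an open path. Put $\pi(r)=\mathbb P(0\leftrightarrow\partial\Lambda_r)$, with $\pi(r)=1$ for $r<1$.

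For a square $Q$, let $S(Q)$ be the set of sites joined within $Q$ to both its left and right sides. This is the union of its percolating clusters. Take $N$ independent configurations, called replicas, and let $M_L$ be the number of sites that belong to $S(Q_L)$ in all of them, where $Q_L=\{1,\dots,L\}^2$. The earthquake model is $N=2$. Define

$$s_L=L^2\pi(L)^N .$$

**Theorem 2.** *Let $1\le N\le4$ on the square lattice, or $1\le N\le19$ on the triangular lattice. Then $cs_L\le\mathbb EM_L\le Cs_L$. For integers $1\le r\le L/10$,*

$$\mathbb P\big(m\ge C\pi(r)^N\big)\le e^{-L^2/r^2},\qquad \mathbb P\big(m\ge c\pi(r)^N\big)\ge e^{-CL^2/r^2}. \tag{3}$$

Our main result identifies the limit and removes the gap between these two bounds.

**Theorem 3.** *On the triangular lattice let $1\le N\le19$ and $\theta=96/(5N)$. There are a random variable $W$ and a constant $K\in(0,\infty)$, both depending on $N$, with the following properties.*

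(a) *$M_L/s_L=m/\pi(L)^N$ converges to $W$ in law and with all moments.*

(b) *As $x\to\infty$, $\ \mathbb P(W>x)=\exp[-(K+o(1))x^\theta]$.*

(c) *Whenever $r\to\infty$ and $L/r\to\infty$,*

$$\mathbb P\big(m\ge\pi(r)^N\big)=\exp\big[-(K+o(1))L^2/r^2\big]. \tag{4}$$

(d) *Equation (4) remains true if only one percolating cluster, chosen by any rule, is kept in each replica. For $N=1$ it also holds for the largest cluster of $Q_L$.*

For $N=2$ we have $\theta=48/5$, and $\pi(L)^2=L^{\alpha+o(1)}$ with $\alpha=-5/24$. So (1) holds with $\pi(L)^2$ in place of $L^\alpha$. The range of $N$ is optimal, because $\mathbb EM_L\le L^2\pi(L/3)^N\to0$ for $N\ge20$.

Conditioning every replica to percolate divides each probability $\mathbb P(M_L\ge y)$, $y>0$, by one factor that is bounded away from zero. On the triangular lattice this factor converges. Such conditioning therefore affects neither the existence of the limit nor $K$ and $\theta$.

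### B. Overlaps between regular fractals

The overlap can be written as a product of random matrices, as in [7], and part (a) is a lattice form of the dimension drop seen in [7, 8]. Central limit theorems for matrix products are known under positivity assumptions [13]. We instead argue by approximate additivity, in the spirit of [14], and prove directly that $\sigma>0$.

**Proof of Theorem 1(a).** Let $\tilde{\mathbb P}$ be the law of $t=x-y \bmod b^n$, where $x$ and $y$ are independent and uniform on $F_n$. Its density with respect to the uniform law $\mathbb P$ is $m'$.

Choose $k$ with $2^db^{-dk}<q^{-k}$, and cut the digits of $t$ into $\lfloor n/k\rfloor$ blocks of length $k$. Call a block special if, in each coordinate, its digits are all $0$ or all $b-1$. Under $\mathbb P$, the blocks are independently special with probability $2^db^{-dk}$. Under $\tilde{\mathbb P}$, a block is special whenever $x$ and $y$ agree on it, whatever the borrow from the lower digits. These agreements are independent and have probability $q^{-k}$.

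Let $A$ be the event that the fraction of special blocks exceeds the average of these two probabilities. Hoeffding's inequality gives $\mathbb P(A)+\tilde{\mathbb P}(A^c)\le Ce^{-cn}$. By the Cauchy-Schwarz inequality,

$$\mathbb E\sqrt{m'}\le\mathbb P(A)^{1/2}+\tilde{\mathbb P}(A^c)^{1/2}\le Ce^{-cn}.\qquad\square$$

**Proof of Theorem 1(b).**

*Step 1: splitting the digits.* Let $R_j(z)$ count the pairs in $F_j^2$ whose difference is exactly $z$. Below, $e$ and $e'$ range over $\{0,1\}^d$. For $t_1\in\{0,\dots,b^j\}^d$ and any $t_2$, sorting the pairs by their borrow $e$ gives

$$M_{j+k}(t_1+b^jt_2)=\sum_eR_j(t_1-b^je)\,M_k(t_2+e),\qquad \sum_eR_j(t_1-b^je)=M_j(t_1). \tag{5}$$

The first hypothesis gives $M_1\ge1$, so $1\le M_n\le q^n$ by induction. Define

$$\Delta_k(t)=\max_{e,e'}\ \ln\frac{M_k(t+e)}{M_k(t+e')}.$$

For $t_1\in\{0,\dots,b^j-1\}^d$, equation (5) yields

$$\big|\ln M_{j+k}(t_1+b^jt_2)-\ln M_j(t_1)-\ln M_k(t_2)\big|\le\Delta_k(t_2), \tag{6}$$

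$$\Delta_{j+k}(t_1+b^jt_2)\le j\ln q+\Delta_k(t_2). \tag{7}$$

*Step 2: the error is bounded in $L^2$.* Given $t_2$, let $e^*$ be the first maximiser of $M_k(t_2+e)$, and take $t_1=(b^\kappa-1)e^*$. For every $e$ we have $R_\kappa(t_1+e-b^\kappa e^*)=R_\kappa(e-e^*)\ge1$. By (5), all the numbers $M_{\kappa+k}(t_1+e+b^\kappa t_2)$ then lie between $M_k(t_2+e^*)$ and $q^\kappa M_k(t_2+e^*)$. Hence $\Delta_{\kappa+k}(t_1+b^\kappa t_2)\le\kappa\ln q$.

Cut a uniform $t$ into blocks of $\kappa$ digits, starting at the lowest digit, and reveal the blocks from the top. Given the digits above it, each full block takes the value just described with probability $b^{-d\kappa}$. If one of the lowest $i$ blocks does so, then $\Delta_n\le i\kappa\ln q$ by (7). The same bound is automatic if $n\le i\kappa$. Therefore

$$\mathbb P(\Delta_n>i\kappa\ln q)\le(1-b^{-d\kappa})^i,\qquad \sup_n\mathbb E\Delta_n^2<\infty .$$

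*Step 3: the normal limit.* Put $X_n=\ln M_n$. By (6), $|\mathbb EX_{j+k}-\mathbb EX_j-\mathbb EX_k|\le C$, so $\mathbb EX_n=\gamma n+O(1)$ for some $\gamma$. Part (a) and Jensen's inequality give $\gamma<\ln(q^2/b^d)$.

Fix $k$ and let $J=\lfloor n/k\rfloor$. Dropping the top $n-kJ$ digits changes $X_n$ by at most $k\ln q$. Bisect the remaining $J$ blocks of length $k$ repeatedly, using (6) at each cut. The $i$-th round of cuts produces at most $2^i$ errors. They depend on disjoint sets of digits, so their centred sum has $L^2$ norm at most $C2^{i/2}$. Summing over the rounds,

$$\Big\|X_n-\mathbb EX_n-\sum_{i=1}^J\big(X_k^{(i)}-\mathbb EX_k\big)\Big\|_2\le C\sqrt J+Ck, \tag{8}$$

where the $X_k^{(i)}$ are independent copies of $X_k$ and $C$ does not depend on $k$.

With $\sigma_n^2=\operatorname{Var}(X_n)/n$, this gives $\limsup_n|\sigma_n-\sigma_k|\le C/\sqrt k$. So $\sigma_n$ has a limit $\sigma$. Apply the ordinary central limit theorem to the sum in (8), and then let $k\to\infty$. It follows that $(X_n-\gamma n)/\sqrt n$ tends to a centred normal law of variance $\sigma^2$.

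*Step 4: $\sigma>0$.* Let $w$ be one block of $k\ge\kappa$ digits of $t$. We have $M_k(0)=q^k$ and $M_k(e)\ge q^{k-\kappa}$, so $\Delta_k(0)\le\kappa\ln q$. Apply (6) at the upper end of the block and then at its lower end. By Step 2 and Jensen's inequality,

$$\mathbb E[X_n\mid w=0]-\mathbb EX_n\ \ge\ k\ln q-\mathbb EX_k-C\ \ge\ k\ln(b^d/q)-C.$$

Fix $k$ so that the right side is at least $1$. Then $\operatorname{Var}\mathbb E[X_n\mid w]\ge b^{-dk}$. For disjoint blocks, the centred conditional expectations are projections of $X_n$ on orthogonal subspaces. Hence $\operatorname{Var}X_n\ge\lfloor n/k\rfloor b^{-dk}$. $\square$

In case (b), $\ln m$ spreads over a range of order $\sqrt{\ln L}$, so no choice of normalisation can restore the scaling. Also, two adjacent windows of $\ln m$ of width $\sqrt n$ in this range have probabilities whose ratio tends to a positive constant. A law $m^{-\beta}$ would make that ratio $e^{(1-\beta)\sqrt n}$. Thus only $\beta=1$ can describe the bulk of the distribution. This agrees with (2) for Cantor sets and rules out $\beta=2$ for the gasket.

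### C. Overlaps between random fractals

This case reduces to classical branching process theory, and we include it for completeness. Suppose every occupied cell independently keeps a uniformly chosen set of $q$ of its $b^d$ subcells. The cells common to two independent realisations then form a Galton-Watson process. Its offspring number $\xi$ is the size of the intersection of two random $q$-subsets. It has mean $\mu=q^2/b^d$ and largest value $q$.

If $\mu>1$, then $m'=M_n/\mu^n$ is an $L^2$-bounded martingale. It converges to a non-degenerate limit $W_0$, so (1) holds. For a non-constant offspring number with mean $\mu>1$ and largest value $q$, it is known [15] that, for large $x$,

$$cx^{\theta_0}\le-\ln\mathbb P(W_0>x)\le Cx^{\theta_0},\qquad \theta_0=\frac{\ln q}{\ln(q/\mu)}.$$

Here $\theta_0=d_f/(d-d_f)$, and the limit has no power law tail.

One may instead make a single random choice for all the cells of a generation. Then $M_n$ is a product of $n$ independent copies of $\xi$. In the three examples of [4] we have $\xi\ge1$, so this product is asymptotically log-normal and (1) fails.

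### D. Overlaps of percolating clusters on square and triangular lattices

We use the Harris-FKG inequality and the following known facts. See [16] for (P1) and for the standard arm estimates.

**(P1)** Russo-Seymour-Welsh (RSW) estimates. A rectangle of aspect ratio at most $v$, where $v\ge1$, has an open crossing the long way with probability at least $e^{-Cv}$. The annulus $\Lambda_R\setminus\Lambda_r$ contains an open circuit with probability at least $1-C(r/R)^c$. The same holds for closed paths on the matching lattice.

**(P2)** There is $a<1/2$ such that, for $1\le r\le R$,

$$c(R/r)^c\le\pi(r)/\pi(R)\le C(R/r)^a.$$

We recall why $a<1/2$. With probability at least $c$, the lowest open crossing of $Q_{8R}$ exists and stays above height $2R$. From a point where it meets the vertical midline, two open arms and one closed arm run disjointly to distance $R$. Cover the midline by $O(R/r)$ boxes of radius $r$. The BK-Reimer inequality and quasi-multiplicativity give $c\le C(R/r)\,[\pi(R)/\pi(r)]^2(r/R)^{c}$, as required.

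**(P3)** The tree bound [10, Sec. 2.1 and Remark ii]. Let $x_1,\dots,x_k\in\Lambda_r$, and let $T$ be a minimal spanning tree of these points. Then

$$\mathbb P(x_i\leftrightarrow\partial\Lambda_{3r}\text{ for all }i)\le C^k\pi(r)\prod_{\{i,j\}\in T}\pi(|x_i-x_j|).$$

The last two facts concern the triangular lattice only.

**(P4)** For each $\rho>0$, $\ \pi(\rho r)/\pi(r)\to\rho^{-5/48}$ as $r\to\infty$ [17, 18]. Hence any $a>5/48$ is allowed in (P2), and

$$s_{\rho r}/s_r\to\rho^{\delta},\qquad \delta=2-5N/48=2-2/\theta>0. \tag{9}$$

**(P5)** Fix a square $Q$ and finitely many pairs of disjoint sets $A_j,B_j$, each a closed square inside $Q$ or a union of sides of $Q$. Magnify the picture by $L$. Then the probability that $A_j\leftrightarrow B_j$ within $Q$ for all $j$ converges as $L\to\infty$.

This is a standard consequence of the joint Hausdorff convergence of the macroscopic clusters of a domain [19; 11, Sec. 7]. A macroscopic cluster that comes within $\eta L$ of one of these sets without meeting it creates three half-plane arms along a side, or one arm near a corner. This has probability $O(\eta^c)$, so near misses do not affect the limit.

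In all the cases of Theorem 2 we can and do take $Na<2$.

**Lemma 4.** *Let $H$ be covered by $J$ cells of a square grid of mesh $r$. Let $U(H)$ count the sites of $H$ that lie, in every replica, in a cluster of diameter greater than $6r$. There is $\lambda>0$, independent of $r$ and $H$, such that*

$$\mathbb E\exp[\lambda U(H)/s_r]\le2^J .$$

*Proof.* Let $Y$ count the sites of $\Lambda_r$ joined to $\partial\Lambda_{3r}$ in every replica. Since $Na<2$, (P2) gives $\sum_{|y|\le2r}\pi(|y|)^N\le Cs_r$. Raise (P3) to the power $N$, and bound the result by a sum over all labelled trees on $k$ vertices, of which there are at most $k^k$. Summing over the points one leaf at a time gives

$$\mathbb EY^k\le k^k(Cs_r)^k\le k!\,(Ces_r)^k .$$

So $\mathbb Ee^{49\lambda Y/s_r}\le2$ for some $\lambda>0$.

The count $U(H)$ is at most a sum of $J$ translates of $Y$, centred at corners of the cells. Divide the cells into 49 classes by their grid coordinates modulo 7. Within each class the translates are independent. Hölder's inequality over the classes completes the proof. $\square$

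The next lemma is a variant of Kiss's gluing construction [10]. It has the same observable on both sides and loses none of the overlap, which is what will produce an exact constant.

**Lemma 5.** *There is $C_0$ such that, for $\ell\le L$, $n=\lfloor L/\ell\rfloor$ and $y>0$,*

$$\mathbb P(M_L\ge n^2y)\ge\big[e^{-C_0}\,\mathbb P(M_\ell\ge y)\big]^{n^2}. \tag{10}$$

*Proof.* Place an $n\times n$ array of tiles of side $\ell$ in $Q_L$. Extend each column of tiles to a strip of width $\ell$ and height $L\le2n\ell$. Let $\mathcal G$ be the event that, in every replica, each strip is crossed from top to bottom and $Q_L$ is crossed from left to right. By (P1) and FKG, $\mathbb P(\mathcal G)\ge e^{-C_0n^2}$.

The crossing of a strip meets every left-right crossing of each of its tiles, and every left-right crossing of $Q_L$. On $\mathcal G$, each replica therefore has exactly one percolating cluster, and it contains $S(Q)$ for every tile $Q$. So $M_L$ is at least the sum of the overlaps of the tiles. These overlaps are independent increasing variables with the law of $M_\ell$, and FKG gives (10). $\square$

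**Proof of Theorem 2.** For $r\le L/10$ we have $M_L\le U(Q_L)$, and $Q_L$ is covered by at most $4L^2/r^2$ cells. Since $L^2\pi(r)^N=(L/r)^2s_r$, Lemma 4 and Markov's inequality give the first bound in (3). Taking $r=\lfloor L/10\rfloor$, and treating $L<10$ trivially, we also get

$$\mathbb EM_L^k\le k!\,(Cs_L)^k. \tag{11}$$

Let $x$ lie in the central square of side $L/3$. It belongs to $S(Q_L)$ if three increasing events occur:

- $x\leftrightarrow\partial\Lambda_L(x)$;
- an open circuit in $Q_L$ surrounds the central square;
- the middle horizontal third of $Q_L$ is crossed from left to right.

By RSW and FKG, $\mathbb EM_L\ge cs_L$. The Paley-Zygmund inequality and (11) now give $\mathbb P(M_r\ge cs_r)\ge c$ for all $r$. Lemma 5 with $\ell=r$ yields the second bound in (3). $\square$

For $N=2$ on the square lattice, which is the case simulated in [4], it follows that $M_L/s_L$ is tight. By (3) and (P2), every subsequential limit has unbounded support and a tail of at most $C\exp(-cx^{1/a})$. Since $1/a>2$, this tail is lighter than that of any Gaussian.

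**Proof of Theorem 3(a).** For one replica, let $G_L(x_1,\dots,x_k)$ be the probability that all the $x_i$ lie in $S(Q_L)$. With $x_i=\lceil Lz_i\rceil$, independence of the replicas gives

$$\mathbb E(M_L/s_L)^k=\int_{(0,1)^{2k}}\big[G_L(x_1,\dots,x_k)/\pi(L)^k\big]^N\,dz. \tag{12}$$

*Domination.* A top-bottom crossing of $\{1,\dots,L\}\times\{-3L,\dots,3L\}$ joins all of $S(Q_L)$ to $\partial\Lambda_{3L}$, and it has probability at least $c$. By FKG, (P3) and (P2), the integrand in (12) is at most

$$C^k\sum_T\prod_{\{i,j\}\in T}|z_i-z_j|^{-Na},$$

where the sum is over labelled trees. This is integrable because $Na<2$.

*Pointwise convergence.* We use the circuit coupling of [18, 20], which goes back to Kesten [21]. Fix distinct $z_i$. Choose $\rho$ so small that the boxes $\Lambda_{\rho L}(x_i)$ are disjoint and stay away from the sides of $Q_L$. For $\epsilon<\rho$, put $B_i=\Lambda_{\epsilon L}(x_i)$ and define

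- $\mathcal A$: $\ x_i\leftrightarrow\partial\Lambda_{\rho L}(x_i)$ for every $i$;
- $\mathcal E$: every $x_i$ is joined in $Q_L$ to the left side and to the right side.

Let $\mathcal A_\epsilon$ and $\mathcal E_\epsilon$ be the same events with $B_i$ in place of the starting point $x_i$. Then $\mathcal E\subset\mathcal A$ and $\mathcal E_\epsilon\subset\mathcal A_\epsilon$. We claim that

$$\big|\mathbb P(\mathcal E\mid\mathcal A)-\mathbb P(\mathcal E_\epsilon\mid\mathcal A_\epsilon)\big|\le Ck(\epsilon/\rho)^c. \tag{13}$$

Build configurations $\omega,\omega',\omega''$ with laws $\mathbb P$, $\mathbb P(\cdot\mid\mathcal A)$, $\mathbb P(\cdot\mid\mathcal A_\epsilon)$ one site at a time. At each site use one fresh uniform variable for all three, and sample each configuration from its conditional law given its own revealed values. The two conditioning events are increasing, so by FKG every revealed site that is open in $\omega$ is open in $\omega'$ and $\omega''$.

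For each $i$, reveal $B_i$, the closed clusters of $\omega$ adjacent to it, and all neighbours of these sites. By (P1), except with probability $Ck(\epsilon/\rho)^c$, each exploration ends at an open circuit $\Gamma_i$ of $\omega$ inside $\Lambda_{\rho L}(x_i)$, and reveals nothing outside that circuit. The circuits are then open in all three configurations.

Given the revealed values, each of $\mathcal A$ and $\mathcal A_\epsilon$ is the intersection of an event inside the circuits with the same event outside them, namely $\bigcap_i\{\Gamma_i\leftrightarrow\partial\Lambda_{\rho L}(x_i)\}$. So $\omega'$ and $\omega''$ have the same conditional law outside the circuits. Both $\mathcal E$ for $\omega'$ and $\mathcal E_\epsilon$ for $\omega''$ reduce to the event that every $\Gamma_i$ is joined to both sides. This proves (13).

For fixed $\epsilon$, the ratio $\mathbb P(\mathcal E_\epsilon)/\mathbb P(\mathcal A_\epsilon)$ converges by (P5), since its denominator is bounded below by RSW. Letting $\epsilon\to0$ in (13) shows that $\mathbb P(\mathcal E\mid\mathcal A)=G_L/\pi(\rho L)^k$ converges. By (P4), so does $G_L/\pi(L)^k$. (The same argument for the event $0\leftrightarrow\partial\Lambda_L$ shows that $\pi(L)/\pi(\rho L)$ converges. So (P4) for our shape of box follows from the exponent in [17].)

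By dominated convergence, all the moments (12) converge. By (11), their limits determine a unique law. $\square$

**Proof of Theorem 3(b).** Put $I(x)=-\ln\mathbb P(W>x)$. In (10), take $L=n\ell$ and the threshold $xs_\ell$, and let $\ell\to\infty$. By (9) and part (a),

$$I(y)\le n^2\,[I(x)+C_0]\qquad\text{whenever }y<n^{2/\theta}x .$$

Choosing $n=\lfloor(y/x)^{\theta/2}\rfloor+1$, we find

$$\limsup_{y\to\infty}\frac{I(y)}{y^\theta}\le\inf_{x>0}\frac{I(x)+C_0}{x^\theta}\le\liminf_{x\to\infty}\frac{I(x)}{x^\theta}. \tag{14}$$

So all three quantities equal one number $K$. It is finite because $\mathbb P(M_L\ge cs_L)\ge c$ makes $I(x)$ finite for small $x$. The first bound in (3), with $r=\lfloor L/u\rfloor$ and fixed $u\ge10$, gives $I(Cu^{2/\theta})\ge u^2$. Hence $K>0$. $\square$

**Proof of Theorem 3(c).** Put $u=L/r$, so that the event in (4) is $\{M_L\ge u^2s_r\}$. We may take $r$ to be an integer. Fix $\epsilon\in(0,1)$ and a large integer $v$, and let $\ell=vr$. By part (a) and (9), $M_\ell/s_r\to v^\delta W$ in law. We first let $r,u\to\infty$, then $v\to\infty$, and finally $\epsilon\to0$.

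*Lower bound.* Apply (10) with $y=(1+\epsilon)v^2s_r$. Since $n\sim u/v$, eventually $n^2y\ge u^2s_r$. Therefore

$$\liminf u^{-2}\ln\mathbb P(M_L\ge u^2s_r)\ge-v^{-2}\big[I\big((1+\epsilon)v^{2/\theta}\big)+C_0\big].$$

By part (b), the right side tends to $-K(1+\epsilon)^\theta$ as $v\to\infty$.

*Upper bound.* Cover $Q_L$ by $\lceil L/\ell\rceil^2$ disjoint tiles of side $\ell$. Call the outer layer of width $r$ of a tile its rim, and the rest its core. Let $V(Q)$ count the core sites of the tile $Q$ that are joined to $\partial Q$ in every replica. These variables are independent and identically distributed. Let $Z$ count the rim sites that lie in a cluster of diameter greater than $\ell$ in every replica. For large $u$,

$$M_L\le Z+\sum_QV(Q). \tag{15}$$

The rims are covered by at most $Cu^2$ cells of mesh $r'=\lfloor r/\sqrt v\rfloor$, with $C$ independent of $v$. Also $s_r/s_{r'}\to v^{\delta/2}$. Lemma 4 at mesh $r'$ gives

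$$\limsup u^{-2}\ln\mathbb P(Z\ge\epsilon u^2s_r)\le C-\lambda\epsilon v^{\delta/2}. \tag{16}$$

The right side tends to $-\infty$ as $v\to\infty$.

The rim of a tile $Q$ is the union of four $\ell\times r$ rectangles. Let $\mathcal R$ be the event that all four are crossed the long way in every replica, so that $\mathbb P(\mathcal R)\ge e^{-Cv}$. The four crossings form a connected set that joins the left and right sides of $Q$ and meets every path from the core to $\partial Q$. On $\mathcal R$, every site counted by $V(Q)$ therefore lies in $S(Q)$ in every replica. By FKG, for $h>0$,

$$\mathbb Ee^{hV(Q)/s_r}\le e^{Cv}\,\mathbb Ee^{hM_\ell/s_r}. \tag{17}$$

Every exponential moment of $M_\ell/s_\ell$ stays bounded as $\ell\to\infty$. To see this, apply Lemma 4 at mesh $\lfloor\ell/w\rfloor$ with $w$ large, and use (9). Hence the expectation on the right of (17) converges to $\mathbb E\exp(hv^\delta W)$.

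Take $h=K\theta$, and recall that $\theta>1$. Part (b) and Laplace's method, with the substitution $W=v^{2/\theta}x$, give

$$\limsup_{v\to\infty}v^{-2}\ln\mathbb E\exp(hv^\delta W)\le\sup_{x\ge0}\,(hx-Kx^\theta)=h-K .$$

There are $(1+o(1))u^2/v^2$ tiles, so Markov's inequality and (17) yield

$$\limsup_{v\to\infty}\ \limsup_{r,u\to\infty}\ u^{-2}\ln\mathbb P\Big(\sum_QV(Q)\ge(1-\epsilon)u^2s_r\Big)\le-K+\epsilon h .$$

Combining this with (15) and (16), and letting $\epsilon\to0$, proves (4). $\square$

**Proof of Theorem 3(d).** On the event $\mathcal G$ of Lemma 5 the percolating cluster is unique. So the lower bound holds for any selection rule, and also for the largest cluster when $N=1$. Selecting one percolating cluster can only decrease $M_L$, which gives the upper bound in that case.

Now let $N=1$. If the largest cluster has diameter greater than $\ell$, its size is at most the right side of (15), and the preceding argument applies. Otherwise it lies in one of $O(u^2)$ translates of $\Lambda_{2\ell}$.

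Kiss's theorem [10] says that $\Lambda_R$ contains a cluster of at least $R^2\pi(R/w)$ sites with probability at most $Ce^{-cw^2}$, for $1<w\le R$. Take $R=2\ell$ and $w=u^2$. By (P2),

$$R^2\pi(R/w)\le Cv^2u^{2a}s_r=o(u^2s_r).$$

If $w\le R$, the second case therefore has probability at most $Cu^2e^{-cu^4}$, which is negligible. If $w>R$, the same inequality shows that $\Lambda_R$ eventually has fewer than $u^2s_r$ sites, so the case cannot occur. $\square$

## III. Conclusion

The finite size scaling proposed in [4] is not universal. It fails for every regular fractal built from a generator $D$. For the class of Theorem 1(b), the overlap is asymptotically log-normal and its apparent power law exponent is $1$, whatever the embedding dimension. The scaling does hold for fractals built from independent random choices in each cell, where the limit has no power law tail.

For percolating clusters on the triangular lattice, the scaling holds with the one-arm probability as normalisation. The limit is not Gaussian: its tail is $\exp[-(K+o(1))x^{48/5}]$, and the same constant controls all moderate deviations. On the square lattice we have proved the order of the overlap and the order of the logarithm of its tail. Convergence there would follow from the analogues of (P4) and (P5), which to our knowledge remain open. The constant $K$ is characterised by (14), but we have no closed form for it, nor for $\gamma$ and $\sigma$.

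## References

[1] B. Gutenberg and C. F. Richter, *Seismicity of the Earth and Associated Phenomena* (Princeton University Press, 1954).

[2] R. Burridge and L. Knopoff, Bull. Seismol. Soc. Am. **57**, 341 (1967).

[3] B. K. Chakrabarti and R. B. Stinchcombe, Physica A **270**, 27 (1999).

[4] S. Pradhan, B. K. Chakrabarti, P. Ray and M. K. Dey, arXiv:cond-mat/0306277.

[5] P. Bhattacharyya, Physica A **348**, 199 (2005); arXiv:cond-mat/0312718.

[6] P. Bhattacharya, B. K. Chakrabarti, Kamal and D. Samanta, arXiv:0906.1931; S. Sarkar, S. Biswas and B. K. Chakrabarti, arXiv:2609.12109.

[7] J. Hawkes, Quart. J. Math. **26**, 195 (1975); R. Kenyon and Y. Peres, Invent. Math. **104**, 601 (1991).

[8] B. Bárány, A. Ferguson and K. Simon, Nonlinearity **25**, 1753 (2012); arXiv:1301.7077.

[9] C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, Random Struct. Algorithms **15**, 368 (1999).

[10] D. Kiss, Electron. Commun. Probab. **19** (2014); arXiv:1404.2118.

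[11] F. Camia, R. Conijn and D. Kiss, arXiv:1507.01371.

[12] A. Asselah and B. Schapira, arXiv:2411.19145.

[13] H. Furstenberg and H. Kesten, Ann. Math. Statist. **31**, 457 (1960); H. Hennion, Ann. Probab. **25**, 1545 (1997).

[14] P. Mathieu and A. Sisto, Duke Math. J. **169**, 961 (2020). A similar block argument for Bernoulli convolutions appears in arXiv:2612.50719.

[15] T. E. Harris, Ann. Math. Statist. **19**, 474 (1948); J. D. Biggins and N. H. Bingham, Adv. Appl. Probab. **25**, 757 (1993).

[16] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[17] G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002).

[18] C. Garban, G. Pete and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).

[19] F. Camia and C. M. Newman, Commun. Math. Phys. **268**, 1 (2006).

[20] F. Camia, arXiv:2203.08167.

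[21] H. Kesten, Probab. Theory Relat. Fields **73**, 369 (1986).
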